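\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title{Weighted kneading by counting walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Rugh and Tan on piecewise monotone interval maps with weights. The kneading matrix, the preimages of the cutting points and the fixed point count are all read from the walks in one weighted graph, whose vertices are the points of the interval. The zeta-function identity $Z(t)\DD(t)=1$ then becomes, at each order in $t$, Jacobi's formula for a minor of the inverse of a finite matrix. We also derive the Main Kneading Identity, the relation between the pressure and the first zero of $\DD$, and the semi-conjugacies to piecewise linear models.
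\end{abstract}

\section{Introduction}

Cut an interval $I=[a,b]$ at points $a=c_0<c_1<\cdots<c_{\ell+1}=b$. On each piece $I_i=\,]c_i,c_{i+1}[$, $i\in S=\{0,\dots,\ell\}$, choose a continuous strictly monotone map $f_i:I_i\to I$ and a complex number $g_i$. These data form a {\bf weighted system}.

Rugh and Tan \cite{RT} attach to such a system a kneading matrix $\RR(t)$, built from the forward orbits of the cutting points. Extending the theory of Milnor and Thurston \cite{MT}, they prove:

\medskip
1. The {\bf Main Kneading Identity}, which computes from $\RR(t)$ the weighted number of preimages of the cutting points in any subinterval.

2. The {\bf zeta-function identity} $Z(t)\cdot\det\RR(t)=1$, where $Z(t)$ encodes a weighted count of the fixed points of the iterates.

3. For non-negative weights and under a gap condition, the first zero of $\det\RR$ is at $1/\rho_1$, where $\log\rho_1$ is the pressure.

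4. Under similar conditions the system has piecewise linear models, with slopes $\pm1/(tg_i)$, for $0<t\le1/\rho_1$.

\medskip
The central result is Point 2, and our main purpose is a simpler proof of it, for arbitrary complex weights and with no assumption on the orbits of the cutting points. The other points then take little space, so we prove them too.

The earlier proofs of identities of this type follow three lines. Milnor--Thurston and, with weights, Baladi--Ruelle \cite{BR1} deform the map and track both sides through the bifurcations. Preston \cite{Pr} and Rugh--Tan first prove the Main Kneading Identity. They then design an auxiliary matrix $\mathcal F$ of double series with trace $-Z'/Z$, and use that identity to compare $\mathcal F\RR$ with $\RR'$. Alves and Sousa Ramos \cite{AS} (see also \cite{AHS}) develop a trace and a determinant for pairs of endomorphisms of infinite-dimensional spaces with a difference of finite rank, and apply them to two actions of the map on chains. This third line is the closest to ours. Related to it are Rugh's description \cite{Ru} of the kneading determinant as a regularised determinant of a dual transfer operator, and Oliveira's finite-dimensional computation \cite[Section 5]{Ol} for maps with a finite Markov partition.

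We use one operator, the weighted composition with $f$, and write down its matrix $A$ in the basis of unit steps. It follows directly from the definitions that $\RR(t)$ is a block of $\sum t^nA^n$ and that the fixed point count is, up to sign, a sum of diagonal entries of $A^n$. Moreover, away from the cutting points $A$ just moves $x$ to $f(x)$. So at any given order in $t$ only a finite block $M$ of $A$ matters, and removing the cutting points from $M$ leaves a nilpotent matrix $Q$. To that order,
\[
 Z(t)\cdot\det\RR(t)\equiv\det(\Id-tM)\cdot\frac{\det(\Id-tQ)}{\det(\Id-tM)}=1 .
\]
The complete proof consists of Lemma \ref{dictionary} and Section \ref{finite}. It needs no deformation, no auxiliary series and no determinant in infinite dimension, and it does not depend on the Main Kneading Identity.

Several ingredients are borrowed. The point-germs and the sign convention at the boundary are those of \cite{RT}. Inverting the derivative by the half-sign kernel is a basic device of Baladi and Ruelle \cite{BR2}. Hofbauer and Keller \cite{HK} study zeta functions through finite truncations and block determinants of a different countable matrix, that of the Markov diagram. It is well known in the theory of loop measures that a principal minor of a Green function counts the loops visiting a given set; see \cite{LJ,LP}. Our proof of Point 1 amounts to summing jumps, as in the unweighted proof of \cite[Proposition 4.1]{Ol}. For Points 3 and 4 we keep the strategy of \cite{MT,RT}, with two shortcuts: an atomic measure replaces the weighted lap function, and the invariant set of the Cantor model is found by following its gaps.

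We refer throughout to the July 2014 arXiv version of \cite{RT}, and Theorems \ref{main}--\ref{interval} carry the same numbers as there. One clause has to be amended: the continuity of the interval model (Theorem \ref{interval}\,C) is false in general if a weight vanishes. We give the exact condition for it, and a counterexample in Appendix \ref{zero}.

\section{Notation and results}

Each $f_i$ extends continuously to $\overline{I_i}$. Put $s_i=1$ if it increases and $s_i=-1$ if it decreases. We write $f$ for the map equal to $f_i$ on $I_i$. By strict monotonicity it takes its values in $]a,b[$.

The set $\hat I$ of {\bf point-germs} consists of the symbols $x^+$, $a\le x<b$, and $x^-$, $a<x\le b$. A germ $\hat x=x^\pm$ has base point $x$ and direction $\varepsilon(\hat x)=\pm1$. Points and germs are ordered by their base points, with $x^-<x<x^+$. For $\hat u\le\hat v$ put $\langle\hat u,\hat v\rangle=\{x\in I:\hat u<x<\hat v\}$.

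The sets $\hat I_i=\{\hat x:c_i^+\le\hat x\le c_{i+1}^-\}$ partition $\hat I$. For $\hat x\in\hat I_i$, let $f\hat x$ be the germ with base point $f_i(x)$ and direction $s_i\varepsilon(\hat x)$, and put $s(\hat x)=s_i$, $g(\hat x)=g_i$. Products along orbits are denoted by
\[
 s^n(\hat x)=\prod_{k=0}^{n-1}s(f^k\hat x),\qquad g^n(\hat x)=\prod_{k=0}^{n-1}g(f^k\hat x).
\]
For $y\in I$, the {\bf unit step} $\sigma_y$ is the function on $\hat I$ equal to $\frac12$ when $\hat x>y$ and to $-\frac12$ when $\hat x<y$. In particular $\sigma_a=-\sigma_b\equiv\frac12$. The {\bf jumps} of a function $h$ on $\hat I$ are
\[
 \Delta_xh=h(x^+)-h(x^-)\quad(a<x<b),\qquad \Delta_ah=h(a^+)+h(b^-).
\]
The {\bf kneading matrix} $\RR(t)=(R_{jk}(t))_{0\le j,k\le\ell}$ and its determinant are given by the formal series
\[
 \theta(\hat x,t;c_k)=\sum_{n\ge0}t^ns^n(\hat x)g^n(\hat x)\,\sigma_{c_k}(f^n\hat x),\qquad
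 R_{jk}(t)=\Delta_{c_j}\theta(\cdot,t;c_k),\qquad \DD=\det\RR .
\]

For $n\ge1$, an {\bf $n$-cylinder} is a non-empty set of the form $\{x:f^kx\in I_{i_k}\text{ for }0\le k<n\}$, and $(i_0\cdots i_{n-1})$ is its itinerary. Let $Z_n$ be the set of $n$-cylinders. Each $\alpha\in Z_n$ is an open interval on which $f^n$ is continuous and strictly monotone. Its weight is $g^n_{|\alpha}=g_{i_0}\cdots g_{i_{n-1}}$, which we also write $g^n(x)$ for $x\in\alpha$. We set $g^0(x)=1$.

Put $C=\{c_0,\dots,c_\ell\}$. The {\bf depth} $d(x)$ of $x\in[a,b[$ is the first time $p\ge0$ at which $f^px\in C$, or $\infty$ if there is none. Finitely many points have depth less than $n$, and together with $b$ they cut $I$ into the $n$-cylinders. For $1\le j\le\ell$ and $J\subset\,]a,b[$ put
\[
 \Gamma_{p,c_j}=\{x:d(x)=p,\ f^px=c_j\},\qquad
 \gamma_{c_j,J}(t)=\sum_{p\ge0}t^p\sum_{x\in\Gamma_{p,c_j}\cap J}g^p(x).
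\]
Since $f$ omits the value $a$, these sets $\Gamma_{p,c_j}$ partition the points of finite depth in $]a,b[$.

\begin{theorem}[Main Kneading Identity]\label{main}
If $J=\langle\hat u,\hat v\rangle$ and $0\le k\le\ell$, then
\[
 \sum_{j=1}^\ell\gamma_{c_j,J}(t)R_{jk}(t)=\theta(\hat v,t;c_k)-\theta(\hat u,t;c_k).
\]
\end{theorem}

Fixed points are counted as in \cite{RT}, by comparing the graph of $f^n$ with the diagonal at the two ends of each $n$-cylinder $\alpha=\,]u,v[$:
\[
 \omega(\alpha)=-g^n_{|\alpha}\sum_{\hat x\in\{u^+,v^-\}}\sigma_x(f^n\hat x)\,\varepsilon(f^n\hat x),\qquad
 N_n=\sum_{\alpha\in Z_n}\omega(\alpha),\qquad
 Z(t)=\exp\sum_{n\ge1}\frac{N_n}{n}t^n .
\]

\begin{theorem}[zeta-function identity]\label{zeta}
Every weighted system satisfies $Z(t)\cdot\DD(t)=1$ in $\mathbb C[[t]]$. Equivalently, $\sum_{n\ge1}N_nt^{n-1}=-\DD'(t)/\DD(t)$.
\end{theorem}

Let $\|g^n\|_\infty$ be the maximum and $\|g^n\|_1$ the sum of the numbers $|g^n_{|\alpha}|$, $\alpha\in Z_n$. Put
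\[
 \rho_\infty=\limsup_{n\to\infty}\|g^n\|_\infty^{1/n},\qquad \rho_1=\limsup_{n\to\infty}\|g^n\|_1^{1/n}.
\]
Then $\rho_\infty\le\rho_1$, and $\log\rho_1$ is called the {\bf pressure}.

\begin{theorem}\label{pressure}\mbox{}
\begin{enumerate}
\item The series $\theta(\hat x,t;c_k)$ and $R_{jk}(t)$ converge for $|t|<1/\rho_\infty$.
\item For $|t|<1/\rho_1$ the matrix $\RR(t)$ is invertible.
\item If $\rho_1>\rho_\infty$ and all $g_i\ge0$, then $\RR(1/\rho_1)$ is singular and $Z(t)$ has radius of convergence $1/\rho_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{cantor}
Let $\rho_1>\rho_\infty$, let all $g_i>0$, and fix $0<t<1/\rho_1$. Some non-decreasing map $\phi_t:\hat I\to[0,1]$ satisfies the following.
\begin{itemize}
\item[\bf A.] The (possibly degenerate) intervals $\tilde I_{t,i}=[\phi_t(c_i^+),\phi_t(c_{i+1}^-)]$ are pairwise disjoint.
\item[\bf B.] On $\hat I_i$ we have $\phi_t\circ f=\tilde f_{t,i}\circ\phi_t$, where $\tilde f_{t,i}:\tilde I_{t,i}\to[0,1]$ is affine with slope $s_i/(tg_i)$.
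\item[\bf C.] The system $(\tilde I_{t,i},\tilde f_{t,i})_{i\in S}$ has maximal invariant domain $\phi_t(\hat I)$. It is uniformly expanding: for some $K>0$, $\lambda>1$ and all $n$, the slopes of its $n$-th iterate have modulus at least $K\lambda^n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{interval}
Let $\rho_1>\rho_\infty$ and let all $g_i\ge0$. Some continuous non-decreasing surjection $\phi:I\to[0,1]$ satisfies the following, where $\tilde I_i=\Int\phi(I_i)$ and $\tilde S=\{i:\tilde I_i\ne\emptyset\}$.
\begin{itemize}
\item[\bf A.] For $i\in\tilde S$ we have $\phi\circ f_i=\tilde f_i\circ\phi$ on $I_i$, where $\tilde f_i$ is affine with slope $s_i\rho_1/g_i$.
\item[\bf B.] The weighted system $(\tilde I_i,\tilde f_i,g_i)_{i\in\tilde S}$ has pressure $\log\rho_1$.
\item[\bf C.] Suppose that $f$ extends continuously to $I$. If all $g_i>0$, the $\tilde f_i$ glue to a continuous map $\tilde f$ of $[0,1]$, and $\tilde f\circ\phi=\phi\circ f$ on $I$. In general this holds if and only if $\phi$ is constant on $f(I_i)$ whenever $g_i=0$.
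\end{itemize}
\end{theorem}

\section{Walks and the Main Kneading Identity}

Call $h:\hat I\to\mathbb C$ a {\bf step function} if, for some subdivision $a=y_0<\cdots<y_r=b$, it is constant on each set $\{y_i^+\le\hat x\le y_{i+1}^-\}$. A step function with no interior jump is constant, and it is zero if also $\Delta_ah=0$. Since $\Delta_x\sigma_y=\delta_{xy}$ for $x,y\in[a,b[$, these $\sigma_y$ form a basis of the space of step functions, and the coordinates are the jumps:
\begin{equation}\label{basis}
 h=\sum_{x\in[a,b[}(\Delta_xh)\,\sigma_x .
\end{equation}
The operator $Uh=s\cdot g\cdot(h\circ f)$ preserves this space, because $f$ has finitely many monotone branches. Its powers are $U^nh=s^ng^n\cdot(h\circ f^n)$. Let $A=(A_{xy})_{x,y\in[a,b[}$ be its matrix in the above basis. Each column has finitely many non-zero entries, and
\begin{equation}\label{powers}
 (A^n)_{xy}=\Delta_x(U^n\sigma_y).
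\end{equation}

\begin{lemma}\label{dictionary}\mbox{}
\begin{enumerate}
\item[(i)] $R_{jk}(t)=\sum_{n\ge0}t^n(A^n)_{c_jc_k}$.
\item[(ii)] $-N_n=\sum_{d(x)<n}(A^n)_{xx}$ for $n\ge1$.
\item[(iii)] If $x\in I_i$, then $A_{xy}=g_i$ for $y=fx$ and $A_{xy}=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By definition $\theta(\cdot,t;c_k)=\sum t^nU^n\sigma_{c_k}$. Apply $\Delta_{c_j}$.

(ii) Since $\varepsilon(f^n\hat x)=s^n(\hat x)\varepsilon(\hat x)$, an $n$-cylinder $\alpha=\,]u,v[$ has
\[
 -\omega(\alpha)=(U^n\sigma_u)(u^+)-(U^n\sigma_v)(v^-).
\]
Sum over $\alpha$. The two terms at an interior point $x$ of depth less than $n$ add up to $\Delta_x(U^n\sigma_x)$. As $\sigma_b=-\sigma_a$, the terms at $a$ and $b$ add up to $\Delta_a(U^n\sigma_a)$.

(iii) The map $f$ sends the two germs at $x$ to the two germs at $fx\in\,]a,b[$, and it exchanges their directions exactly when $s_i=-1$. Hence $\Delta_x(Uh)=g_i\,\Delta_{fx}h$. Take $h=\sigma_y$.
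\end{proof}

We view $A$ as a weighted directed graph on $[a,b[$. A {\bf walk} of length $n$ is a sequence $x_0,\dots,x_n$ whose weight $A_{x_0x_1}\cdots A_{x_{n-1}x_n}$ is not zero. Thus $(A^n)_{xy}$ is the total weight of the finitely many walks of length $n$ from $x$ to $y$. By (iii), a walk has no choice until it meets $C$:
\begin{equation}\label{forced}
 x_k=f^kx_0\qquad\text{for }0\le k\le\min(n,d(x_0)).
\end{equation}
In particular, it visits $C$ if and only if $d(x_0)\le n$.

\subsection{Proof of Theorem \ref{main}}

By \eqref{basis} and \eqref{powers}, the coefficient of $t^n$ on the right-hand side is $\sum_{x\in J}(A^n)_{xc_k}$. The term of $x$ vanishes if $d(x)>n$. Otherwise $x\in\Gamma_{p,c_j}$ for a unique $p\le n$ and $j\ge1$, and by Lemma \ref{dictionary}(iii) the term is $g^p(x)(A^{n-p})_{c_jc_k}$. By Lemma \ref{dictionary}(i), these terms add up to the coefficient of $t^n$ on the left-hand side. \qed

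\section{The zeta function and the kneading determinant}

\subsection{A finite block of $A$ and proof of Theorem \ref{zeta}}\label{finite}

Fix $m\ge1$; we prove the identity modulo $t^{m+1}$. Let $M$ be the square block of $A$ indexed by the finite set $X=\{x:d(x)\le m\}$. Splitting $X$ into $C$ and $X\smallsetminus C$, write
\[
 M=\begin{pmatrix}*&*\\ *&Q\end{pmatrix},\qquad
 (\Id-tM)^{-1}=\sum_{n\ge0}t^nM^n=\begin{pmatrix}P&*\\ W&*\end{pmatrix}.
\]
Then
\[
 (\Id-tM)\begin{pmatrix}P&0\\ W&\Id\end{pmatrix}=\begin{pmatrix}\Id&*\\ 0&\Id-tQ\end{pmatrix}.
\]
Every step of a walk from a point of $X\smallsetminus C$ lowers the depth by one, so $Q$ is nilpotent. Taking determinants, we get
\begin{equation}\label{jacobi}
 \det(\Id-tM)\cdot\det P=1 .
\end{equation}
It remains to recognise the two factors.

\medskip
\noindent{\em The second factor.} If a walk of length $n\le m$ ends in $C$, all its vertices have depth at most $n$, so it stays in $X$. Hence $(M^n)_{c_jc_k}=(A^n)_{c_jc_k}$. By Lemma \ref{dictionary}(i), $P\equiv\RR(t)$ modulo $t^{m+1}$.

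\medskip
\noindent{\em The first factor.} Let $1\le n\le m$ and $x\in X$. If $d(x)\ge n$, a walk of length $n$ from $x$ ends at depth $d(x)-n$ by \eqref{forced}, so $(M^n)_{xx}=0$. If $d(x)<n$, every closed walk of length $n$ at $x$ visits $C$. Going round it, one reaches $C$ from any of its vertices within $n$ steps, so it stays in $X$. Hence $(M^n)_{xx}=(A^n)_{xx}$. Lemma \ref{dictionary}(ii) now gives $\Tr M^n=-N_n$, and so
\[
 \det(\Id-tM)=\exp\Big(-\sum_{n\ge1}\frac{t^n}{n}\Tr M^n\Big)\equiv Z(t)\pmod{t^{m+1}} .
\]

Thus \eqref{jacobi} says that $Z(t)\DD(t)\equiv1$ modulo $t^{m+1}$, and $m$ was arbitrary. \qed

\subsection{Counting preimages and proof of Theorem \ref{pressure}}

The coefficients of $t^n$ in $\theta$ and in $R_{jk}$ have modulus at most $\|g^n\|_\infty$, which gives the first claim. Since $|N_n|\le\|g^n\|_1$, the series $Z(t)$ converges for $|t|<1/\rho_1$, and $Z\DD=1$ gives the second.

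From now on assume $\rho_1>\rho_\infty$ and all $g_i\ge0$. Then $\ell\ge1$, since a single branch has $\rho_1=\rho_\infty$. Put $\gamma_J=\sum_{j=1}^\ell\gamma_{c_j,J}$ and $\gamma=\gamma_{]a,b[}$.

\begin{lemma}\label{pole}
For $J=\langle\hat u,\hat v\rangle$, the series $\gamma_J(t)$ converges for $|t|<1/\rho_1$. It extends meromorphically to $|t|<1/\rho_\infty$, with poles only at zeros of $\DD$. Moreover $\gamma(t)\to\infty$ as $t\nearrow1/\rho_1$.
\end{lemma}

\begin{proof}
A $p$-cylinder contains at most one point of $\Gamma_{p,c_j}$, which gives the convergence. The extension comes from Theorem \ref{main}, written as
\[
 (0,\gamma_{c_1,J},\dots,\gamma_{c_\ell,J})=\big(\theta(\hat v,t;c_k)-\theta(\hat u,t;c_k)\big)_{0\le k\le\ell}\cdot\RR(t)^{-1}.
\]

Splitting itineraries shows that $\|g^{n+k}\|_1\le\|g^n\|_1\|g^k\|_1$, and therefore $\rho_1^n\le\|g^n\|_1$ for all $n$. An $n$-cylinder is determined by its left end $x$, which has some depth $p<n$. Its weight is $g^n(x^+)\le g^p(x)\|g^{n-p}\|_\infty$. Summing over $x$ and $n$, we find for $0<t<1/\rho_1$
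\[
 \sum_{n\ge1}(t\rho_1)^n\le\sum_{n\ge1}t^n\|g^n\|_1\le\big(1+\gamma(t)\big)\sum_{q\ge1}\rho_1^{-q}\|g^q\|_\infty ,
\]
where the term $1$ accounts for $x=a$. The last sum is finite because $\rho_1>\rho_\infty$, while the first tends to infinity as $t\nearrow1/\rho_1$.
\end{proof}

So $\gamma$ has a pole at $1/\rho_1$, and $\DD(1/\rho_1)=0$. Then $Z=1/\DD$ is unbounded as $t\nearrow1/\rho_1$, and its radius of convergence is exactly $1/\rho_1$. This proves the third claim. \qed

\section{Piecewise linear models}

We keep the assumptions $\rho_1>\rho_\infty$ and $g_i\ge0$. For $0<t<1/\rho_1$, give a point $x\in\,]a,b[$ the mass $w_t(x)=t^pg^p(x)$ if $d(x)=p<\infty$, and the mass $0$ if $d(x)=\infty$. A set $J$ then has mass $\gamma_J(t)$, and the total mass satisfies $1\le\gamma(t)<\infty$. Let
\[
 \phi_t(\hat x)=\frac{\gamma_{\langle a^+,\hat x\rangle}(t)}{\gamma(t)}
\]
be the distribution function of the resulting probability measure on $]a,b[$.

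For $x\in I_i$ we have $w_t(x)=tg_i\,w_t(fx)$. For $\hat u,\hat v\in\hat I_i$, the map $f$ is a bijection from the points between $\hat u$ and $\hat v$ to the points between $f\hat u$ and $f\hat v$. Therefore
\begin{equation}\label{scale}
 \phi_t(\hat v)-\phi_t(\hat u)=t\,s_ig_i\big(\phi_t(f\hat v)-\phi_t(f\hat u)\big),\qquad\hat u,\hat v\in\hat I_i .
\end{equation}

\medskip
\noindent{\em Proof of Theorem \ref{cantor}.}

\noindent{\bf Part A:} For $1\le j\le\ell$ we have $w_t(c_j)=1$, so $\phi_t(c_j^-)<\phi_t(c_j^+)$.

\noindent{\bf Part B:} By \eqref{scale}, the map $\tilde f_{t,i}(y)=\phi_t(fc_i^+)+\frac{s_i}{tg_i}\big(y-\phi_t(c_i^+)\big)$ satisfies the required relation. It sends both ends of $\tilde I_{t,i}$, and hence all of $\tilde I_{t,i}$, into $[0,1]$.

\noindent{\bf Part C:} By Part B, a point $\phi_t(\hat x)$ can be iterated forever, and it uses the same branches as $\hat x$. Let $y\in[0,1]\smallsetminus\phi_t(\hat I)$. A distribution function skips values only at atoms, so $y$ lies in the gap $G_x=\,]\phi_t(x^-),\phi_t(x^+)[$ of some $x\in\,]a,b[$ of finite depth. If $x\in I_i$, then $G_x\subset\tilde I_{t,i}$ and $\tilde f_{t,i}(G_x)=G_{fx}$. If $x\in C$, then $G_x$ meets no $\tilde I_{t,i}$. So $y$ can be iterated exactly $d(x)$ times, and meanwhile it uses the same branches as $x^+$.

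This identifies the maximal invariant domain. It also shows that every slope of the $n$-th iterate has modulus $1/(t^ng^n(\hat x))\ge1/(t^n\|g^n\|_\infty)$ for some germ $\hat x$. As $t\rho_\infty<1$, the system is uniformly expanding. \qed

\medskip
\noindent{\em Proof of Theorem \ref{interval}.}

By Lemma \ref{pole}, the function $t\mapsto\phi_t(\hat x)$ is meromorphic near $1/\rho_1$. It is bounded on $]0,1/\rho_1[$, so it has a limit as $t\nearrow1/\rho_1$. Since $\phi_t(x^+)-\phi_t(x^-)=w_t(x)/\gamma(t)\to0$, the limit depends only on the base point $x$; call it $\phi(x)$. The map $\phi$ is non-decreasing, $\phi(a)=0$, $\phi(b)=1$, and \eqref{scale} becomes
\begin{equation}\label{limit}
 \rho_1\big(\phi(v)-\phi(u)\big)=s_ig_i\big(\phi(f_iv)-\phi(f_iu)\big),\qquad u,v\in\overline{I_i}.
\end{equation}
Applying this $n$ times along the orbit of $\alpha=\,]u,v[\,\in Z_n$, we get
\begin{equation}\label{small}
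 \phi(v)-\phi(u)\le\rho_1^{-n}g^n_{|\alpha}.
\end{equation}
So every one-sided jump of $\phi$ is at most $\rho_1^{-n}\|g^n\|_\infty$, which tends to $0$. Thus $\phi$ is continuous, and hence onto.

\noindent{\bf Part A:} If $i\in\tilde S$, then \eqref{limit} forces $g_i>0$, and we take $\tilde f_i(y)=\phi(f_ic_i)+\frac{s_i\rho_1}{g_i}\big(y-\phi(c_i)\big)$.

\noindent{\bf Part B:} Let $Z_n^*$ be the set of $\alpha\in Z_n$ for which $\tilde\alpha=\Int\phi(\alpha)$ is non-empty, and let $\alpha\in Z_n^*$ have itinerary $(i_0\cdots i_{n-1})$. By induction on $k<n$, the set $\Int\phi(f^k\alpha)$ is a non-empty subset of $\tilde I_{i_k}$, which $\tilde f_{i_k}$ maps onto $\Int\phi(f^{k+1}\alpha)$. So the points of $\tilde\alpha$ have that same itinerary in the model. The intervals $\tilde\alpha$ cover $[0,1]$ up to a finite set, so every $n$-cylinder of the model meets one of them. The itineraries of the model are therefore exactly those of $Z_n^*$. Summing \eqref{small} over $Z_n^*$ gives
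\[
 \rho_1^n\le\sum_{\alpha\in Z_n^*}g^n_{|\alpha}\le\|g^n\|_1 ,
\]
and the two pressures agree.

\noindent{\bf Part C:} If $g_i=0$, then $\phi$ is constant on $I_i$ by \eqref{limit}. The relation $\tilde f\circ\phi=\phi\circ f$ then makes $\phi$ constant on $f(I_i)$, so the condition is necessary. Conversely, assume the condition (it is void if all $g_i>0$), and put $L=\max_{g_i>0}\rho_1/g_i$. Then
\[
 |\phi(fv)-\phi(fu)|\le L\,|\phi(v)-\phi(u)|
\]
holds on each $\overline{I_i}$. It holds on all of $I$, because the branches agree at the cutting points and $\phi$ is monotone. So $\tilde f(\phi(x))=\phi(fx)$ defines an $L$-Lipschitz map of $[0,1]$, which extends the $\tilde f_i$. \qed

\appendix

\section{The graph of the tent map}

Let $f(x)=\min(2x,2-2x)$ on $[0,1]$, with $g_0=g_1=1$. Then
\[
 U\sigma_0=-\sigma_{1/2},\qquad U\sigma_y=\sigma_{y/2}-\sigma_{1/2}+\sigma_{1-y/2}\quad(0<y<1).
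\]
So no edge leaves $0$, an edge of weight $-1$ goes from $\frac12$ to every vertex, and every other $x$ has one edge, of weight $1$, to $fx$. The first row of $\RR$ is $(1,0)$. The point $\frac12$ has $2^p$ preimages of depth $p$, so the walks from $\frac12$ to its first return have generating function $F=-t/(1-2t)$. Hence
\[
 \DD(t)=R_{11}(t)=\frac1{1-F}=\frac{1-2t}{1-t}.
\]
Theorem \ref{zeta} gives $N_n=2^n-1$, the number of fixed points of $f^n$ in $]0,1[$.

\section{A zero weight may make the model discontinuous}\label{zero}

In \cite[Theorem 2.5\,C]{RT} the continuity of the model is asserted for all non-negative weights. Take $I=[0,3]$, cut at $1$ and $2$, with branches $3x$, $6-3x$, $3x-6$ and weights $1,0,1$. The map is continuous and all itineraries occur, so $\rho_\infty=1$ and $\rho_1=2$.

Let $\phi$ be any continuous monotone surjection onto $[0,1]$ that satisfies Theorem \ref{interval}\,A. The middle branch cannot belong to $\tilde S$, since its slope would be infinite, and the other two have slope $2$. A continuous extension $\tilde f:[0,1]\to[0,1]$ would then satisfy $\tilde f(1)-\tilde f(0)=2$, which is impossible. So no choice of $\phi$ makes Part C true without a condition.

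\end{document}
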